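\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Complete minors in randomly perturbed graphs: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev, Hefetz, and Krivelevich proved that if the independence number $\alpha(G)$ of an $n$-vertex graph $G$ is at most a small constant times $n$, then the union of $G$ and a supercritical binomial random graph asymptotically almost surely has a complete minor of order $\tilde\Omega(n/\sqrt{\alpha(G)})$. We give a one-page proof of a slightly stronger statement. Apart from the existence of a long path in the random graph, the proof uses a maximal matching, Markov's inequality, and a union bound. In particular, it needs neither concentration inequalities nor the Kostochka--Thomason theorem.
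\end{abstract}

\section{Introduction}

A \emph{randomly perturbed graph} is a union $G \cup R$, where $G$ is a given $n$-vertex graph and $R \sim \mathbb{G}(n,p)$ is a binomial random graph on the same vertex set; we also denote this union by $G \cup \mathbb{G}(n,p)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n \to \infty$. The model was introduced by Bohman, Frieze, and Martin~\cite{BFM03} in connection with Hamilton cycles. This note concerns its complete minors.

A graph has a \emph{$K_t$-minor} if it contains $t$ pairwise disjoint non-empty vertex sets, called \emph{branch sets}, such that each of them induces a connected subgraph and every two of them are joined by an edge. The largest such $t$ is the \emph{Hadwiger number} $h(\cdot)$ of the graph. Duchet and Meyniel~\cite{DM82} showed that every $n$-vertex graph $G$ satisfies $h(G) \geq n/(2\alpha(G)-1)$, where $\alpha(G)$ is the independence number. Fountoulakis, K\"uhn, and Osthus~\cite{FKO08} showed that a.a.s.\ $h(\mathbb{G}(n,(1+\eps)/n)) = \Theta(\sqrt{n})$ for every fixed $\eps > 0$. Kang, Kang, Kim, and Oum~\cite{KKKO} bounded the Hadwiger number of $G \cup \mathbb{G}(n,p)$ from below when $G$ is connected and has small maximum degree, and when $G$ can be covered by few disjoint paths. In terms of the independence number, Aigner-Horev, Hefetz, and Krivelevich obtained the following.

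\begin{theorem}[{\cite[Theorem~1.1]{AHK}}]\label{thm:AHK}
For each $\eps > 0$ there is a constant $\alpha_0 > 0$ such that, if $G$ is an $n$-vertex graph with $\alpha(G) \leq \alpha_0 n$ and $p = (1+\eps)/n$, then a.a.s.
\[
h(G \cup \mathbb{G}(n,p)) = \Omega\left(\frac{n}{\sqrt{\log n}\cdot \max\big\{\sqrt{\alpha(G)},\, \log n\big\}}\right).
\]
\end{theorem}

Here and below the implicit constants may depend on $\eps$. Our main contribution is a short proof of the next statement. It contains Theorem~\ref{thm:AHK}, with $\alpha_0 = 1/3$ for every $\eps$, and has $\sqrt{\log n}$ in place of $\log n$ inside the maximum.

\begin{theorem}\label{thm:main}
Let $\eps > 0$ be fixed. If $G$ is an $n$-vertex graph with $\alpha(G) \leq n/3$ and $p \geq (1+\eps)/n$, then a.a.s.
\[
h(G \cup \mathbb{G}(n,p)) = \Omega\left(\frac{n}{\sqrt{\log n \cdot \max\{\alpha(G),\, \log n\}}}\right).
\]
\end{theorem}

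\begin{remark}
If $\alpha(G) \leq \log n$, then $h(G) \geq n/(2\sqrt{\alpha(G)\log n})$ by~\cite{DM82}. If $\alpha(G) > n/3$, then the bound $\Omega(\sqrt n)$ of~\cite{FKO08} is available. Together with Theorem~\ref{thm:main}, these facts show that a.a.s.\ $h(G \cup \mathbb{G}(n,p)) = \Omega(n/\sqrt{\alpha(G)\log n})$ for \emph{every} $n$-vertex graph $G$, provided that $p \geq (1+\eps)/n$.
\end{remark}

For $p = (1+\eps)/n$, one cannot gain more than a further factor of order $\sqrt{\log n}$. Indeed, as observed in~\cite{AHK}, if $G$ is a disjoint union of cliques of equal size, then the perturbed graph a.a.s.\ has $O(n^2/\alpha(G))$ edges, and so its Hadwiger number is $O(n/\sqrt{\alpha(G)})$. We do not address this remaining factor.

\bigskip

Our starting point is taken from~\cite{AHK}: cut a long path of $R$ into segments, and note that these are connected in $R$ while being uniformly random vertex sets as far as $G$ is concerned. (Path segments are also standard branch sets in random graphs; see, e.g.,~\cite{FKO08}.) The proof in~\cite{AHK} then follows the neighbourhood of a segment as its vertices are exposed one at a time. Two rounds of exposure and several applications of Chernoff's inequality show that a constant fraction of the pairs of segments are joined in $G$. Finally, the Kostochka--Thomason theorem~\cite{Kos84,Tho84} extracts a complete minor from the resulting dense minor.

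We replace all of these steps by a single estimate, Lemma~\ref{lem:pair}, which shows that with somewhat longer segments \emph{all} pairs are joined. The observation behind it is that two random sets may be sampled inside a random set of $3\alpha(G)$ vertices. Any set of this size spans a matching with $\alpha(G)$ edges, and these edges alone suffice. The individual devices are familiar. Averaging over subsets of a suitable size is the usual route to supersaturation~\cite{ES83}, the comparison of uniform and binomial random sets is standard~\cite[Section~1.4]{JLR}, and random sets that are pairwise joined appear in work on complete minors and complete partitions~\cite{AKS23,HKRS07}.

\bigskip

Theorem~\ref{thm:AHK} is extended in~\cite[Theorem~1.2]{AHK} to $p = 8/(nk)$ and graphs with $\alpha(G) \leq cn/k$, for a small constant $c > 0$, at the cost of a factor $k$ in the bound. The reduction used there also applies to Theorem~\ref{thm:main}, and gives the following stronger form of that extension.

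\begin{theorem}\label{thm:sparse}
Let $k = k(n) = o(n)$ be a positive integer. If $G$ is an $n$-vertex graph with $\alpha(G) \leq n/(4k)$ and $p \geq 2/(nk)$, then a.a.s.
\[
h(G \cup \mathbb{G}(n,p)) = \Omega\left(\frac{n}{k\sqrt{\log n \cdot \max\{\alpha(G),\, \log n\}}}\right).
\]
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sparse} derives Theorem~\ref{thm:sparse} from it. Logarithms are natural, and $e_G(X,Y)$ is the number of edges of $G$ between disjoint sets $X$ and $Y$.

\section{Complete minors from supercritical perturbations}\label{sec:main}

The only result that we quote in proving Theorem~\ref{thm:main} is the following classical theorem, which is also used in~\cite{AHK}. A short proof was given by Krivelevich and Sudakov~\cite{KS13}.

\begin{theorem}[Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS81}]\label{thm:path}
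For every $\eps > 0$ there is a $\delta \in (0,1)$ such that, for $p \geq (1+\eps)/n$, the graph $\mathbb{G}(n,p)$ a.a.s.\ contains a path on at least $\delta n$ vertices.
\end{theorem}

The next lemma supplies the edges between the branch sets.

\begin{lemma}\label{lem:pair}
Let $\ell \leq m$ be positive integers, and let $G$ be a graph on at least $3m$ vertices with $\alpha(G) \leq m$. If $(X,Y)$ is a uniformly random ordered pair of disjoint $\ell$-element subsets of $V(G)$, then
\[
\Pr[e_G(X,Y) = 0] \leq 2e^{-\ell^2/(72m)}.
\]
\end{lemma}

\begin{proof}
We may sample $(X,Y)$ by first choosing a uniformly random set $Z$ of $3m$ vertices, and then choosing the pair uniformly inside $Z$. Since $\alpha(G[Z]) \leq m$, by conditioning on $Z$ we may assume that $G$ has exactly $3m$ vertices. The vertices missed by a maximal matching form an independent set, so $G$ has a matching with $m$ edges.

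Let $q = \ell/(12m)$. Independently place each vertex in a set $A$ with probability $q$, in a set $B$ with probability $q$, and in neither set otherwise. The edges of the matching join $A$ to $B$ independently, each with probability $2q^2$. Hence
\begin{equation}\label{eq:matching}
\Pr[e_G(A,B) = 0] \leq (1-2q^2)^m \leq e^{-\ell^2/(72m)}.
\end{equation}

The expectation of $|A|+|B|$ is $6mq = \ell/2$, so by Markov's inequality both sets have size at most $\ell$ with probability at least $1/2$. Conditioned on $|A| = a$ and $|B| = b$, where $a,b \leq \ell$, the pair $(A,B)$ is uniform among the pairs of disjoint sets of these sizes. It is therefore distributed as a random $a$-element subset of $X$ together with a random $b$-element subset of $Y$, and no edge joins these subsets if $e_G(X,Y) = 0$. Thus
\[
\Pr[e_G(A,B) = 0] \geq \tfrac12\, \Pr[e_G(X,Y) = 0],
\]
and the lemma follows from~\eqref{eq:matching}.
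\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ be given by Theorem~\ref{thm:path}, and set
\[
m = \max\{\alpha(G),\, \lceil 144 \log n \rceil\}, \qquad
\ell = \big\lceil 12\sqrt{m \log n}\, \big\rceil, \qquad
t = \lfloor \delta n/\ell \rfloor.
\]
Then $\ell \leq m \leq n/3$ for large $n$, and $t = \Omega(n/\sqrt{m \log n})$. It suffices to find a $K_t$-minor.

Let $R \sim \mathbb{G}(n,p)$. Among all orderings of $V(G)$ that begin by traversing a longest path of $R$, choose one uniformly at random. Both the distribution of $R$ and this rule are invariant under permutations of the vertices, so the result is a uniformly random ordering of $V(G)$. Split its first $t\ell$ vertices into consecutive blocks $X_1,\ldots,X_t$ of size $\ell$.

By Theorem~\ref{thm:path}, a.a.s.\ the path covers all the blocks, in which case every $R[X_i]$ is connected. Moreover, Lemma~\ref{lem:pair} applies to each pair $(X_i,X_j)$ with $i < j$. The probability that some two blocks are not joined in $G$ is therefore at most
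\[
\binom{t}{2} \cdot 2e^{-\ell^2/(72m)} \leq \frac{t^2}{n^2} \leq \frac{1}{\ell^2} = o(1).
\]
Hence a.a.s.\ $X_1,\ldots,X_t$ are the branch sets of a $K_t$-minor in $G \cup R$.
\end{proof}

\section{Complete minors from sparser perturbations}\label{sec:sparse}

As in~\cite[Section~3]{AHK}, we contract short paths of $G$ in order to make the perturbation supercritical. We obtain these paths from a path cover, as is done in~\cite{KKKO}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Partition $V(G)$ into as few paths of $G$ as possible, allowing single vertices as paths. Taking one end of each path gives an independent set, since otherwise two paths could be merged. So there are at most $\alpha(G)$ paths. Cut each of them into paths on exactly $k$ vertices, discarding fewer than $k$ leftover vertices. This produces disjoint $k$-vertex paths $P_1,\ldots,P_r$ with
\[
r \geq \frac{n}{k} - \alpha(G) \geq \frac{3n}{4k}.
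\]
In particular, $r \to \infty$.

Let $R \sim \mathbb{G}(n,p)$. Define graphs $G'$ and $R'$ on $\{1,\ldots,r\}$ by making $i$ and $j$ adjacent if $G$, respectively $R$, has an edge between $P_i$ and $P_j$. Then $G' \cup R'$ is a minor of $G \cup R$, and $\alpha(G') \leq \alpha(G) \leq r/3$. Furthermore, $R' \sim \mathbb{G}(r,p')$, where, for large $n$,
\[
p' = 1-(1-p)^{k^2} \geq 1 - e^{-2k/n} = (2-o(1))\frac{k}{n} \geq \frac{4}{3r}.
\]
Theorem~\ref{thm:main}, applied to $G'$ with $\eps = 1/3$, shows that a.a.s.
\[
h(G \cup R) \geq h(G' \cup R') = \Omega\left(\frac{r}{\sqrt{\log r \cdot \max\{\alpha(G'),\, \log r\}}}\right).
\]
Since $3n/(4k) \leq r \leq n$ and $\alpha(G') \leq \alpha(G)$, this gives the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK}
E.~Aigner-Horev, D.~Hefetz, and M.~Krivelevich, \emph{Minors, connectivity, and diameter in randomly perturbed sparse graphs}, European Journal of Combinatorics (2025). Numbering refers to arXiv:2212.07192.

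\bibitem{AKS81}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, \emph{The longest path in a random graph}, Combinatorica \textbf{1} (1981), 1--12.

\bibitem{AKS23}
N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Complete minors and average degree: a short proof}, Journal of Graph Theory \textbf{103} (2023), 599--602.

\bibitem{BFM03}
T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures \& Algorithms \textbf{22} (2003), 33--42.

\bibitem{DM82}
P.~Duchet and H.~Meyniel, \emph{On Hadwiger's number and the stability number}, Annals of Discrete Mathematics \textbf{13} (1982), 71--73.

\bibitem{ES83}
P.~Erd\H{o}s and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.

\bibitem{FKO08}
N.~Fountoulakis, D.~K\"uhn, and D.~Osthus, \emph{The order of the largest complete minor in a random graph}, Random Structures \& Algorithms \textbf{33} (2008), 127--141.

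\bibitem{HKRS07}
M.~M.~Halld\'orsson, G.~Kortsarz, J.~Radhakrishnan, and S.~Sivasubramanian, \emph{Complete partitions of graphs}, Combinatorica \textbf{27} (2007), 519--550.

\bibitem{JLR}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \textbf{Random graphs}, Wiley-Interscience, New York, 2000.

\bibitem{KKKO}
D.~Y.~Kang, M.~Kang, J.~Kim, and S.~Oum, \emph{Fragile minor-monotone parameters under a random edge perturbation}, arXiv:2005.09897.

\bibitem{Kos84}
A.~V.~Kostochka, \emph{Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica \textbf{4} (1984), 307--316.

\bibitem{KS13}
M.~Krivelevich and B.~Sudakov, \emph{The phase transition in random graphs: a simple proof}, Random Structures \& Algorithms \textbf{43} (2013), 131--138.

\bibitem{Tho84}
A.~Thomason, \emph{An extremal function for contractions of graphs}, Mathematical Proceedings of the Cambridge Philosophical Society \textbf{95} (1984), 261--265.

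\end{thebibliography}

\end{document}
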